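\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}\newcommand{\bbP}{\mathbb P}
\newcommand{\bbT}{\mathbb T}\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calB}{\mathcal B}\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}\newcommand{\calI}{\mathcal I}
\newcommand{\calJ}{\mathcal J}\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}\newcommand{\fr}{\mathfrak r}
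\newcommand{\ft}{\mathfrak t}\newcommand{\fz}{\mathfrak z}
\newcommand{\csmT}{c^T_{\mathrm{SM}}}
\newcommand{\ssmT}{s^T_{\mathrm{SM}}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SL}{SL}

\title[Structure constants as multidegrees]{Structure constants for Chern classes of Schubert cells as multidegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Su expressed the structure constants of the equivariant Segre--Schwartz--MacPherson classes of Schubert cells as signed sums over subwords. We show that on every flag variety $G/P$ each of these constants is, up to an explicit factor, the multidegree of a single irreducible affine variety. The same holds for the Chern--Schwartz--MacPherson (CSM) classes, and hence for the stable basis of $T^*(G/P)$, a case which Su left open. We deduce an exact non-vanishing criterion, positivity and log-concavity in the affine simple roots, and monotonicity of the CSM constants in the Bruhat order.
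\end{abstract}
\maketitle

\section{Introduction}
The Schubert basis of the equivariant cohomology of a flag variety $X=G/P$ has two natural deformations: the Chern--Schwartz--MacPherson (CSM) classes of the Schubert cells, and their quotients by $c^T(TX)$, the Segre--Schwartz--MacPherson (SSM) classes. The former are equivalent to the Maulik--Okounkov stable basis of $T^*X$, see \cite{MO19,RV18,AMSS23}. With the notation collected at the end of this section, their structure constants are defined by
\begin{align*}
\ssmT(Y(u)^\circ)\cup\ssmT(Y(v)^\circ)&=\sum_{w\in W^P}c_{u,v}^w\,\ssmT(Y(w)^\circ),\\
\csmT(Y(u)^\circ)\cup\csmT(Y(v)^\circ)&=\sum_{w\in W^P}d_{u,v}^w\,\csmT(Y(w)^\circ).
\end{align*}

Extending a formula of Goldin and Knutson \cite{GK19}, Su \cite{Su21} wrote $c_{u,v}^w$ as a sum over pairs of subwords of a reduced word for $w$. Goldin and Zhong \cite{GZ20} carried this over to K theory and other cohomology theories. These sums involve divided differences and much cancellation, so they do not reveal the sign of a constant, or whether it vanishes. For $P=B$ the constants $c_{u,v}^w$ and $d_{u,v}^w$ determine each other. This relation fails for general $P$, and $d_{u,v}^w$ is then not treated in \cite{Su21}. The case of projective space was studied by Collins \cite{Co17}.

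Several positivity results have been found since. Knutson and Zinn-Justin \cite{KZJ21} gave positive puzzle rules for $c_{u,v}^w$ in type A, for flags with at most two steps equivariantly and at most three steps non-equivariantly. In the non-equivariant limit $c_{u,v}^w$ is the Euler characteristic of an intersection of three general Schubert cells, and Sch\"urmann, Simpson and Wang \cite{SSW23} proved that it weakly alternates in sign for every $G/P$. The ordinary Schubert constants are the non-equivariant case with $\ell(w)=\ell(u)+\ell(v)$. For these there are now the nonnegative formula of Spink and Tewari \cite{ST26} and the type A counting rule of Hodges and Yin \cite{HY26}.

In this note we replace the signed sum by the class of one irreducible variety, for both bases and all $G/P$. Put
\[
\Lambda:=\{(g,\xi_1,\xi_2,\xi_3)\in U\times\fg^3\mid \xi_1\in g\fb^-,\ \xi_2\in\fb^-,\ \xi_3\in\fb,\ \xi_1+\xi_2+\xi_3=0\}.
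\]
The torus $\bbT=T\times\bbC^*$ acts on $\Lambda$, where $T$ conjugates and $\bbC^*$ scales the $\xi_i$ with weight $\hbar$. Let $\tau_1,\tau_2,\tau_3$ be the $\ft$-components of $g^{-1}\xi_1,\xi_2,\xi_3$. The map $(\log g,\,g^{-1}\xi_1,\,\tau_2)$ identifies $\Lambda$ with the representation $\fn\oplus\fb^-\oplus\ft$. Its weights are $\alpha$ and $\hbar-\alpha$ for $\alpha>0$, and $2r$ copies of $\hbar$. A $\bbT$-stable subvariety $Z\subset\Lambda$ thus has a \emph{multidegree} $[Z]\in H_\bbT^*(\Lambda)$, which is a homogeneous polynomial in $\hbar$ and the roots.

Let $\fq$ be either $\fp$ or its solvable radical $\fr$, and write $\fq_x=h\fq$ for $x=hP\in X$. Call an element of $\fp_x$ \emph{regular} if it is regular semisimple in $\fg$. Call an element of $\fr_x$ \emph{regular} if it is semisimple and its centralizer is a Levi subalgebra of $\fp_x$. Define $Z_{u,v}^w(\fq)\subset\Lambda$ to be the closure of the set of points such that
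\[
\xi_1,\xi_2,\xi_3\text{ are regular elements of }\fq_x\text{ for some }x\in gY(u)^\circ\cap Y(v)^\circ\cap X(w)^\circ .
\]

\begin{thm}\label{thm:main}
Let $u,v,w\in W^P$. The variety $Z_{u,v}^w(\fq)$ is irreducible if $u\le w$ and $v\le w$, and is empty otherwise. Moreover,
\[
d_{u,v}^w=[Z_{u,v}^w(\fp)]\Big|_{\hbar=1},\qquad
c_{u,v}^w=(-1)^{\ell(u)+\ell(v)-\ell(w)}\,\frac{[Z_{u,v}^w(\fr)]}{\prod_{\alpha>0}(\hbar-\alpha)}\bigg|_{\hbar=-1}.
\]
\end{thm}

For $P=B$ we have $\fp=\fr$, and we recover Su's relation between the two families of constants. To state the consequences of the theorem, let $\calC$ be the set of nonnegative integer combinations of the products
\[
\hbar^k\prod_{\alpha\in I}\alpha\prod_{\alpha\in J}(\hbar-\alpha),\qquad k\ge0,\quad I,J\subset R^+.
\]

\begin{thm}\label{thm:cons}
Let $u,v,w\in W^P$.
\begin{enumerate}
\item Each of $c_{u,v}^w$ and $d_{u,v}^w$ is nonzero if and only if $u\le w$ and $v\le w$.
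\item We have $[Z_{u,v}^w(\fp)]\in\calC$, and there are integers $n_I\ge0$ such that
\[
(-1)^{\ell(u)+\ell(v)-\ell(w)}c_{u,v}^w=\sum_{I\subset R^+}n_I\prod_{\alpha\in I}\frac{-\alpha}{1+\alpha}.
\]
\item Let $G$ be simple with highest root $\theta$, and put $\alpha_0=\hbar-\theta$. Write $[Z_{u,v}^w(\fq)]=\sum_{\mathbf k}a_{\mathbf k}\,\alpha_0^{k_0}\cdots\alpha_r^{k_r}$. Then
\[
a_{\mathbf k}\ge0\quad\text{and}\quad a_{\mathbf k}^2\ge a_{\mathbf k+\mathbf e_i-\mathbf e_j}\,a_{\mathbf k-\mathbf e_i+\mathbf e_j}\qquad(0\le i,j\le r).
\]
If $u,v\le w$, the $\mathbf k$ with $a_{\mathbf k}\neq0$ are the lattice points of a generalized permutohedron.
\item If $u\le u'$, $v\le v'$ and $w'\le w$ in $W^P$, then $[Z_{u,v}^w(\fp)]-[Z_{u',v'}^{w'}(\fp)]\in\calC$.
\item The non-equivariant limit of $d_{u,v}^w$ is nonnegative. It is positive if and only if $[Y(u)]\cup[Y(v)]\cup[X(w)]\ne0$ in $H^*(X)$.
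\end{enumerate}
\end{thm}

As far as we know, the positivity of $d_{u,v}^w$ for general $P$ is new even non-equivariantly. For $P=B$, part (5) makes the inequality of \cite{SSW23} strict: a non-empty intersection of three general Schubert cells in $G/B$ never has Euler characteristic zero. Corollary \ref{cor:count} identifies the absolute value of this Euler characteristic, for every $G/P$, with the size of an explicit finite set. The coefficients in (2) arise as multiplicities in degenerations of $Z_{u,v}^w(\fq)$. We do not obtain a combinatorial rule for them in the sense of \cite{KZJ21} or \cite{HY26}, and we do not treat K theory.

Several ideas in the proof come from earlier work. Stable envelopes are obtained by specialization from twisted cotangent bundles in \cite{MO19}, as are characteristic cycles in \cite{Gi86}. The labelling of components by matchings of eigenvalues appears in Knutson's lower-upper scheme \cite{Kn05}. A point of $\Lambda$ is a parabolic Higgs field on $\bbP^1$ with three poles, and we control excess intersections by a special case of the theorem of Laumon and Ginzburg on the global nilpotent cone \cite{La88,Gi01}.

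In Section \ref{sec:Chern} we write the CSM classes as fundamental classes in two ways. Section \ref{sec:triples} studies the intersection of three of these cycles. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Theorem \ref{thm:cons} in Section \ref{sec:cons}.

\subsection*{Notation}
The group $G$ is connected, complex and semisimple of rank $r$, with opposite Borel subgroups $B,B^-$ and $T=B\cap B^-$. The unipotent radical of $B$ is $U$, with Lie algebra $\fn$. The roots of $B$ form the set $R^+$, with simple roots $\alpha_1,\dots,\alpha_r$, and $N=|R^+|$. The parabolic subgroup $P\supset B$ has Levi subgroup $L\supset T$, and $\fz$ is the center of $\fl$. Thus $\fr$ is the sum of $\fz$ and the nilradical of $\fp$. We put $n=\dim X$ and $z=\dim\fz$. The set $W^P$ consists of the minimal representatives of $W/W_P$. For $w\in W^P$, the cells $X(w)^\circ=BwP/P$ and $Y(w)^\circ=B^-wP/P$ have closures $X(w)$ and $Y(w)$. The adjoint action is written $g\xi$, the $\ft$-component of $\xi\in\fg$ is $\bar\xi$, and $\calB$ is the variety of Borel subalgebras of $\fg$.

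\section{Chern classes of Schubert cells}\label{sec:Chern}
In this section $B'$ is either $B$ or $B^-$, and a \emph{cell} is a $B'$-orbit in $X$. The cell through a $T$-fixed point $y$ is $\Omega_y$. We identify fixed points with elements of $W^P$.

\subsection{Preliminaries}
We use the following characterization of the CSM classes.

\begin{thm}[{\cite[Theorem 8.1]{RV18}}]\label{thm:RV}
For a cell $\Omega$, the class $\csmT(\Omega)$ is the only $\gamma\in H_T^*(X)$ with the following properties at every fixed point $y$.
\begin{enumerate}
\item[(a)] The restriction $\gamma|_y$ is divisible by $c^T(T_y\Omega_y)$.
\item[(b)] If $y\in\Omega$, then $\gamma|_y=c^T(T_y\Omega)\,e^T(T_yX/T_y\Omega)$.
\item[(c)] If $y\notin\Omega$, then $\gamma|_y$ has degree less than $n$.
\end{enumerate}
\end{thm}

The bases $\csmT(X(w)^\circ)$ and $\ssmT(Y(w)^\circ)$ are dual for the Poincar\'e pairing, see \cite{AMSS23} or \cite[Lemma 5.1]{Su21}. Put $\Omega_1=Y(u)^\circ$, $\Omega_2=Y(v)^\circ$ and $\Omega_3=X(w)^\circ$. Then
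\begin{equation}\label{equ:integrals}
d_{u,v}^w=\int_X\frac{\prod_{i=1}^3\csmT(\Omega_i)}{c^T(TX)},\qquad
c_{u,v}^w=\int_X\frac{\prod_{i=1}^3\csmT(\Omega_i)}{c^T(TX)^2}.
\end{equation}

We work in the equivariant Chow groups $A^\bbT_k$ of \cite{EG98}, where $k$ is the dimension of a cycle. In particular $A^\bbT_k(S)=0$ for $k>\dim S$. For an equivariant vector bundle over $X$, we identify the equivariant Chow ring of the total space with $H_\bbT^*(X)$. The $\bbT$-equivariant Euler class is denoted by $e(\cdot)$. Inside an Euler class, $\fg$ and its subquotients always carry the scaling weight $\hbar$.

A $\bbT$-stable subvariety of a representation has the same multidegree as any of its initial schemes. Its multidegree is therefore a non-empty sum of classes of coordinate subspaces \cite[Chapter 8]{MS05}. Hence
\begin{equation}\label{equ:effective}
[C]\in\calC\setminus\{0\}\quad\text{for every nonzero effective $\bbT$-stable cycle $C$ in }\Lambda.
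\end{equation}
The class is nonzero because all the weights of $\Lambda$ lie in an open half-space. The same holds with $\Lambda$ replaced by a subrepresentation.

\subsection{Regular elements}
Let $\fa=\fq\cap\ft$, which is $\ft$ for $\fq=\fp$ and $\fz$ for $\fq=\fr$. Let $\fa^\circ\subset\fa$ be the complement of the root hyperplanes not containing $\fa$. Put $\fc=\fa/W_P$ and $\fc^\circ=\fa^\circ/W_P$. Projecting to $\fl$ and taking the adjoint quotient gives a $P$-invariant map $\nu:\fq\to\fc$. The set of regular elements of $\fq$ is
\[
\fq^\circ=P\fa^\circ=\nu^{-1}(\fc^\circ).
\]
The map $\nu$ extends to a $G$-invariant map on the vector bundle
\[
\tilde\fq:=\{(x,\xi)\in X\times\fg\mid\xi\in\fq_x\}.
\]
If $x\in\Omega_y$ and $\xi\in\fb'\cap\fq_x$, then
\begin{equation}\label{equ:nu}
y^{-1}\bar\xi\in\fa\qquad\text{and}\qquad\nu(x,\xi)=y^{-1}\bar\xi\bmod W_P.
\end{equation}
To see this, move $x$ to $y$ by the unipotent radical of $B'$, and then contract $\xi$ to $\bar\xi$ by a cocharacter of $T$.

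\begin{lem}\label{lem:F}
Let $F=\{(\fd,\xi)\in\calB\times\fq^\circ\mid\xi\in\fd\}$. Then $F\to\fq^\circ$ is smooth and proper. The connected components of $F$ are the sets $F_O=\{(\fd,\xi)\in F\mid\fd\in O\}$, where $O$ runs over the $P$-orbits in $\calB$. Each $F_O$ maps onto $O$ and onto $\fq^\circ$.
\end{lem}
\begin{proof}
The action map $P\times\fa^\circ\to\fq^\circ$ is surjective. It is smooth, because $[\fp,a]+\fa=\fq$ for $a\in\fa^\circ$. Cover $\calB$ by the standard $T$-stable charts, with coordinates $t_\beta$ indexed by roots. The vector field of $a$ has zero scheme $\{\beta(a)t_\beta=0\}$, and each $\beta$ vanishes either everywhere or nowhere on $\fa^\circ$. So the pullback of $F$ to $P\times\fa^\circ$ is isomorphic to $P\times\fa^\circ\times\calB^\fa$, where $\calB^\fa$ is the zero locus of $\fa$.

This locus is a finite disjoint union of closed orbits of the centralizer of $\fa$, which is contained in $P$. Hence $F\to\fq^\circ$ is smooth and proper, and each $F_O$ is open and closed. Since $O$ contains a $T$-fixed point, $F_O$ maps onto $O$ and onto $\fq^\circ$. Finally $F_O$ is connected, being open in the vector bundle over $O$ with fibers $\fd\cap\fq$.
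\end{proof}

\subsection{CSM classes as fundamental classes}
For a cell $\Omega$, let $\calL_\Omega\subset\tilde\fq\cap(X\times\fb')$ be the closure of the vector bundle
\[
\calL_\Omega^\circ:=\{(x,\xi)\mid x\in\Omega,\ \xi\in\fb'\cap\fq_x\}.
\]
It is irreducible, of dimension $N+r$ if $\fq=\fp$ and of dimension $n+z$ if $\fq=\fr$.

For any $B'$-stable irreducible closed subvariety $\Gamma\subset\tilde\fq$, put
\[
\Gamma^\flat:=\{(h^{-1}\fb',h^{-1}\xi)\mid h\in G,\ (hP,\xi)\in\Gamma\}\subset\calB\times\fq.
\]
Inside $\calB\times\tilde\fq$ we have $G\times_{B'}\Gamma=G\times_P\Gamma^\flat$. So $\Gamma^\flat$ is closed and irreducible, of dimension $\dim\Gamma+N-n$.

\begin{lem}\label{lem:regular}
Let $O=\{h^{-1}\fb'\mid hP\in\Omega\}$. The part of $\calL_\Omega^\flat$ over $\fq^\circ$ is $F_O$. If $(x,\xi)\in\calL_\Omega$ and $\xi$ is regular in $\fq_x$, then $x\in\Omega$, and $x$ is determined by $\xi$.
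\end{lem}
\begin{proof}
The variety $\calL_\Omega^\flat$ is the closure of $F_O$, which is closed over $\fq^\circ$ by Lemma \ref{lem:F}. This proves the first assertion and shows that $x\in\Omega$.

Let $\Omega=\Omega_y$. As $\xi$ is semisimple, we may conjugate by $B'$ and assume that $\xi\in\ft$. By \eqref{equ:nu} we have $y^{-1}\xi\in\fa^\circ$, so no weight of $T_yX$ vanishes on $\xi$. Since $\Omega\cong T_y\Omega$ as $T$-varieties, $y$ is the only zero of $\xi$ on $\Omega$. Thus $x=y$.
\end{proof}

Let $\kappa_\Omega$ and $\gamma_\Omega\in H_\bbT^*(X)$ be the classes of $\calL_\Omega$ in $\tilde\fq$ and in $X\times\fb'$ respectively. Pushing both forward to $X\times\fg$ gives
\begin{equation}\label{equ:kappagamma}
\kappa_\Omega\,e(\fb')=\gamma_\Omega\,e(\tilde\fq).
\end{equation}

\begin{prop}\label{prop:csm}
If $\fq=\fp$, then $\gamma_\Omega|_{\hbar=1}=\csmT(\Omega)$. If $\fq=\fr$, then $\kappa_\Omega|_{\hbar=-1}=(-1)^{\dim\Omega}\csmT(\Omega)$.
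\end{prop}
The second formula is a form of the construction of stable envelopes by deformation in \cite{MO19}.
\begin{proof}
Let $E=X\times\fb'$ in the first case and $E=\tilde\fr$ in the second. In both cases $\calL_\Omega$ has codimension $n$ in $E$. We check the conditions of Theorem \ref{thm:RV} at a fixed point $y$.

The restriction of $[\calL_\Omega]$ to the fiber $E_y$ is supported on the subspace $\fb'\cap\fq_y$. It is therefore divisible by the Euler class of $E_y/(\fb'\cap\fq_y)$. This quotient is $T_y\Omega_y\otimes\bbC_\hbar$ in the first case and $T^*_y\Omega_y\otimes\bbC_\hbar$ in the second. Its Euler class specializes to $c^T(T_y\Omega_y)$ and to $(-1)^{\dim\Omega_y}c^T(T_y\Omega_y)$ respectively. This gives (a).

If $y\in\Omega$, then $\calL_\Omega$ agrees with the smooth variety $\calL_\Omega^\circ$ near $(y,0)$. The Euler class of its normal space gives (b).

If $y\notin\Omega$, choose $a\in y\fa^\circ$. The point $(y,a)\in E_y$ is fixed by $T$, and it is not in $\calL_\Omega$ by Lemma \ref{lem:regular}. So $[\calL_\Omega]|_y$ vanishes at $\hbar=0$. As it is homogeneous of degree $n$, this gives (c).
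\end{proof}

\section{Triples with sum zero}\label{sec:triples}
We now intersect three of the cycles $\calL_\Omega$. The intersection need not have the expected dimension. We show that its regular part is smooth and irreducible, and that the rest has a small image in $\Lambda$.

\subsection{The incidence scheme}
Consider the smooth variety
\[
\calE:=\{(g,x,\xi_1,\xi_2,\xi_3)\in U\times X\times\fg^3\mid \xi_i\in\fq_x,\ \xi_1+\xi_2+\xi_3=0\}
\]
and the $\bbT$-equivariant map
\[
f:\calE\to\tilde\fq^3,\qquad f=\big((g^{-1}x,g^{-1}\xi_1),\,(x,\xi_2),\,(x,\xi_3)\big).
\]
Identify the space of triples with sum zero with $\fg^2$, and let $\pi:\calE\to U\times\fg^2$ be the proper map which forgets $x$.

Put $(B_1,B_2,B_3)=(B^-,B^-,B)$. Let $\Gamma_i\subset\tilde\fq\cap(X\times\fb_i)$ be irreducible closed subvarieties stable under $B_i\times\bbC^*$, with classes $\kappa_i$ in $\tilde\fq$. The scheme $\calI:=f^{-1}(\Gamma_1\times\Gamma_2\times\Gamma_3)$ satisfies $\pi(\calI)\subset\Lambda$. It carries the refined pullback $[\calI]^\vir:=f^![\Gamma_1\times\Gamma_2\times\Gamma_3]$, of the \emph{expected dimension}
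\begin{equation}\label{equ:expdim}
N-2n-\dim\fq+\sum_i\dim\Gamma_i .
\end{equation}
When $\Gamma_i=\calL_{\Omega_i}$ for all $i$, this number is
\[
m:=\begin{cases}2N+2r-n&\text{if }\fq=\fp,\\ N+2z&\text{if }\fq=\fr.\end{cases}
\]

\begin{lem}\label{lem:push}
The class of $\pi_*[\calI]^\vir$ in $H_\bbT^*(\Lambda)$ is
\[
\langle\kappa_1,\kappa_2,\kappa_3\rangle:=\hbar^{2r}\prod_{\alpha>0}(\hbar-\alpha)\int_X\frac{\kappa_1\kappa_2\kappa_3}{e(\tilde\fq)^2}.
\]
\end{lem}
\begin{proof}
On the copy of $X$ given by $g=1$ and $\xi_i=0$, each component of $f$ is the zero section of $\tilde\fq$. So $[\calI]^\vir$ has class $\kappa_1\kappa_2\kappa_3$ in $\calE$. Since $\calE$ is a subbundle of $U\times X\times\fg^2$, the pushforward to $U\times\fg^2$ is
\[
e(\fg)^2\int_X\frac{\kappa_1\kappa_2\kappa_3}{e(\tilde\fq)^2}.
\]
We must divide this by the class of $\Lambda$ in $U\times\fg^2$. Comparing tangent weights at the origin, that class is $e(\fg)^2/\big(\hbar^{2r}\prod_{\alpha>0}(\hbar-\alpha)\big)$.
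\end{proof}

\subsection{The regular part}

\begin{prop}\label{prop:regular}
\begin{enumerate}
\item Suppose that $\Gamma_j=\calL_{\Omega_j}$ for two indices $j$. Then the open subscheme of $\calI$ where these two $\xi_j$ are regular is empty or has the expected dimension everywhere.
\item Suppose that $\Gamma_i=\calL_{\Omega_i}$ for all $i$, and let $\calI^\circ\subset\calI$ be the open subscheme where all $\xi_i$ are regular. Then $\calI^\circ$ is smooth and irreducible of dimension $m$ if $u,v\le w$, and is empty otherwise.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\calJ\subset\Gamma_1^\flat\times\Gamma_2^\flat\times\Gamma_3^\flat$ be the subscheme of points $(\fd_i,\xi_i)_{i=1,2,3}$ with $\sum\xi_i=0$. The triples in $\calB^3$ with $\fd_1$ and $\fd_2$ both opposite to $\fd_3$ form an open set. It is isomorphic to $G\times_TU$ by the map $[h,g]\mapsto h(g\fb^-,\fb^-,\fb)$. Using $G\times_{B_i}\Gamma_i=G\times_P\Gamma_i^\flat$, we get an isomorphism of schemes
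\begin{equation}\label{equ:slice}
G\times_T\calI\ \cong\ G\times_P\{(\fd_i,\xi_i)_i\in\calJ\mid \fd_1\text{ and }\fd_2\text{ are opposite to }\fd_3\}.
\end{equation}

(1) Let $i$ be the third index. By Lemmas \ref{lem:F} and \ref{lem:regular}, the corresponding open part of $\calJ$ is smooth over an open subset of $\Gamma_i^\flat\times\fq$, of relative dimension $\sum_{j\ne i}(\dim\Gamma_j^\flat-\dim\fq)$. Its dimension is therefore $\sum_{j=1}^3\dim\Gamma_j+3(N-n)-\dim\fq$. By \eqref{equ:slice}, passing to $\calI$ adds $n-2N$, which gives \eqref{equ:expdim}.

(2) Let $Q\subset(\fq^\circ)^3$ be the irreducible variety of triples with sum zero, and let $O_i$ be the $P$-orbit attached to $\Omega_i$ in Lemma \ref{lem:regular}. The regular part $\calJ^\circ$ of $\calJ$ is the restriction to $Q$ of the smooth proper map
\[
F_{O_1}\times F_{O_2}\times F_{O_3}\to(\fq^\circ)^3 .
\]
In particular $\calJ^\circ$ is smooth. This map is a topological fiber bundle with connected total space. So $\calJ^\circ$ is connected provided that $\pi_1(Q)\to\pi_1(\fq^\circ)^3$ is surjective.

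Fix $\eta\in\fq^\circ$ and a ball $D\subset\fq$ centered at $0$ with $\eta+D\subset\fq^\circ$. Consider the map
\[
D\cap\fq^\circ\to Q,\qquad\xi\mapsto(\xi,\ \eta,\ -\eta-\xi).
\]
Its first component is a homotopy equivalence to $\fq^\circ$, because $\fq^\circ$ is a cone. The other two components are null-homotopic. Hence the image of $\pi_1(Q)$ contains the first factor of $\pi_1(\fq^\circ)^3$. This factor is normal, so the statement does not depend on the base point. By symmetry the image contains all three factors. Thus $\calJ^\circ$ is irreducible. By \eqref{equ:slice} and (1), $\calI^\circ$ is either empty, or smooth and irreducible of dimension $m$.

Since $\calJ^\circ$ is irreducible, the two open conditions in \eqref{equ:slice} hold simultaneously somewhere on $\calJ^\circ$ if and only if each of them holds somewhere. The image of $\calJ^\circ$ in $F_{O_1}\times F_{O_3}$ is the dense open set where $\xi_1+\xi_3\in\fq^\circ$. So $\calJ^\circ\to O_1\times O_3$ is dominant. The first condition therefore holds somewhere if and only if some member of $O_1$ is opposite to some member of $O_3$. This says that $Y(u)^\circ\cap X(w)^\circ\ne\emptyset$, that is, $u\le w$. In the same way the second condition amounts to $v\le w$.
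\end{proof}

\subsection{A dimension estimate}
Let $\Lambda_0\subset\Lambda$ be the subspace $\tau_1=\tau_2=0$. The Killing form identifies $\Lambda_0$ with $T^*U$, with Liouville form $\vartheta=(\xi_1,dg\,g^{-1})$.

Let $p_1,\dots,p_r$ be homogeneous generators of $\bbC[\fg]^G$. The \emph{Hitchin map} $H$ sends a point of $\Lambda$ to the tuple of binary forms $p_j(a\xi_1+b\xi_2)$ in $a,b$. Its zero fiber $\calN$ consists of the points where every $a\xi_1+b\xi_2$ is nilpotent, so $\calN\subset\Lambda_0$. The next result is a parabolic case of the theorem of \cite{La88,Gi01}. We include the short proof.

\begin{prop}\label{prop:nilp}
The form $\vartheta$ vanishes on every smooth locally closed subvariety of $\calN$. Every fiber of $H$ has dimension at most $N$.
\end{prop}
\begin{proof}
Let $S\subset\calN$ be smooth and irreducible. We are free to replace $S$ by a dense open subset. For $s\in S$ put
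\[
\phi(s,t)=\frac{\xi_1}{t}+\frac{\xi_2}{t-1}.
\]
The form $\phi\,dt$ on $\bbP^1$ has at most simple poles, with residues $\xi_1,\xi_2,\xi_3$ at $0,1,\infty$. On a dense open subset of $S\times\bbP^1$, the values of $\phi$ lie in a single nilpotent orbit $G\epsilon$. The Jacobson--Morozov parabolic $P'$ of $\epsilon$ contains the centralizer of $\epsilon$, and $\epsilon$ lies in the nilradical of $\fp'$. We get a rational map $y:S\times\bbP^1\dashrightarrow G/P'$ with
\[
\phi(s,t)\in(\fp'_{y(s,t)})^\perp=T^*_{y(s,t)}(G/P').
\]
Its indeterminacy locus has codimension at least two, so after shrinking $S$ it is a morphism. Let $y_1,y_2,y_3$ be its values at $t=0,1,\infty$. Shrinking again, we may assume that $g^{-1}y_1$ and $y_2$ each stay in one $B^-$-orbit, and that $y_3$ stays in one $B$-orbit.

Denote by a dot the derivative along a tangent vector of $S$. The residue theorem for the form $(\phi,\dot y)\,dt$ gives
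\[
(\xi_1,\dot y_1)+(\xi_2,\dot y_2)+(\xi_3,\dot y_3)=0.
\]
The vector $\dot y_2$ is induced by an element of $\fb^-$, and the nilpotent element $\xi_2\in\fb^-$ is orthogonal to $\fb^-$. So the second term vanishes, and likewise the third. The vector $\dot y_1$ is induced by an element of $\dot gg^{-1}+g\fb^-$, so the first term is $(\xi_1,\dot gg^{-1})$. Hence $\vartheta|_S=0$.

It follows that $\calN$ is isotropic in $T^*U$, so $\dim\calN\le N$. The local fiber dimension of $H$ is upper semicontinuous and constant along $\bbC^*$-orbits. Each such orbit has a point of $\calN$ in its closure, which proves the last assertion.
\end{proof}

\begin{cor}\label{cor:dim}
Let $i\ne j$, and let $S\subset\fc\times\fc$ be closed of codimension at least $k$. Let $\calE_S\subset\calE$ be the set where $(\nu(x,\xi_i),\nu(x,\xi_j))\in S$. Then $\dim(\pi(\calE_S)\cap\Lambda)\le m-k$.
\end{cor}
\begin{proof}
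The affine space $\fc$ has homogeneous coordinates, of degrees $\delta_l\ge1$. For $\fq=\fp$ there are $r$ of them, and $\sum(\delta_l-1)=N-n$. For $\fq=\fr$ there are $z$ of them, all of degree $1$. In both cases $\sum(\delta_l+1)=m-N$.

So the tuple of binary forms $\nu(x,a\xi_i+b\xi_j)$ lies in a vector space of dimension $m-N$. Evaluation at $(1,0)$ and $(0,1)$ is a linear surjection from this space to $\fc\times\fc$. On $\calE_S$ the tuple therefore lies in a closed set of dimension at most $m-N-k$. The restriction of each $p_l$ to $\fq$ factors through $\nu$, so the value of $H$ is a polynomial function of this tuple. Now apply Proposition \ref{prop:nilp}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Take $\Gamma_i=\calL_{\Omega_i}$ for all $i$, and write $Z=Z_{u,v}^w(\fq)$. By Lemma \ref{lem:regular}, $Z$ is the closure of $\pi(\calI^\circ)$, and $\pi$ is injective on $\calI^\circ$. Proposition \ref{prop:regular}(2) now gives the first assertion of the theorem. When $Z$ is non-empty, it has dimension $m$ and $\calI^\circ\to Z$ is birational.

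The product $\Gamma_1\times\Gamma_2\times\Gamma_3$ is smooth along $f(\calI^\circ)$, and $\calI^\circ$ is smooth of the expected dimension. So $[\calI]^\vir$ restricts to the fundamental class of $\calI^\circ$. By excision, $[\calI]^\vir-[\overline{\calI^\circ}]$ comes from $A_m^\bbT(\calI\setminus\calI^\circ)$. Corollary \ref{cor:dim}, with $S=(\fc\setminus\fc^\circ)\times\fc$, shows that $\pi(\calI\setminus\calI^\circ)$ has dimension less than $m$. The difference therefore pushes forward to zero, and Lemma \ref{lem:push} gives
\begin{equation}\label{equ:key}
[Z_{u,v}^w(\fq)]=\langle\kappa_{\Omega_1},\kappa_{\Omega_2},\kappa_{\Omega_3}\rangle .
\end{equation}

\textit{Case I}: $\fq=\fp$. We have $e(\fb^-)^2e(\fb)=e(\fg)\,\hbar^{2r}\prod_{\alpha>0}(\hbar-\alpha)$ and $e(\fg)=e(\tilde\fp)\,e(TX\otimes\bbC_\hbar)$. Substituting \eqref{equ:kappagamma} into \eqref{equ:key}, we get
\[
[Z_{u,v}^w(\fp)]=\int_X\frac{\gamma_{\Omega_1}\gamma_{\Omega_2}\gamma_{\Omega_3}}{e(TX\otimes\bbC_\hbar)}.
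\]
At $\hbar=1$ this is $d_{u,v}^w$, by Proposition \ref{prop:csm} and \eqref{equ:integrals}.

\textit{Case II}: $\fq=\fr$. Here $e(\tilde\fr)=\hbar^z\,e(T^*X\otimes\bbC_\hbar)$, which is $\pm c^T(TX)$ at $\hbar=-1$. Proposition \ref{prop:csm} and \eqref{equ:integrals} turn \eqref{equ:key} into
\[
\frac{[Z_{u,v}^w(\fr)]}{\prod_{\alpha>0}(\hbar-\alpha)}\bigg|_{\hbar=-1}=(-1)^{\sum_i\dim\Omega_i}\,c_{u,v}^w .
\]
Since $\sum_i\dim\Omega_i=2n-\ell(u)-\ell(v)+\ell(w)$, the proof is complete.\qed

\medskip
Normalize the stable basis of $T^*(G/P)$ as is done for $P=B$ in \cite{Su21}. Then the restriction of $\stab_-(w)$ to the zero section is homogeneous of degree $n$, and equals $(-1)^n\csmT(Y(w)^\circ)$ at $\hbar=1$, see \cite{RV18,AMSS23}. We obtain the following.

\begin{cor}
In the localized equivariant cohomology of $T^*(G/P)$,
\[
\stab_-(u)\cup\stab_-(v)=(-1)^{n}\sum_{w\ge u,v}[Z_{u,v}^w(\fp)]\,\stab_-(w),
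\]
and no term of this sum is zero.
\end{cor}

\begin{examp}
Let $G=\SL(2,\bbC)$ and $P=B$. Write
\[
g=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad g^{-1}\xi_1=\begin{pmatrix}\lambda&0\\b&-\lambda\end{pmatrix},\qquad \tau_2=\begin{pmatrix}\mu&0\\0&-\mu\end{pmatrix}.
\]
The coordinates $a,b,\lambda,\mu$ correspond to the weights $\alpha,\hbar-\alpha,\hbar,\hbar$. The eigenvalues of $\xi_3$ are $\pm(\lambda+\mu+ab)$, and on a common eigenline the eigenvalues of the $\xi_i$ add up to zero. One finds
\begin{gather*}
Z_{\id,\id}^{\id}=\{b=0\},\qquad Z_{s,s}^s=\{a=0\},\qquad Z_{\id,\id}^s=\{ab+2\lambda+2\mu=0\},\\
Z_{\id,s}^s=\{ab+2\lambda=0\},\qquad Z_{s,\id}^s=\{ab+2\mu=0\}.
\end{gather*}
The multidegrees are $\hbar-\alpha$, $\alpha$, $\hbar$, $\hbar$, $\hbar$. The corresponding SSM constants are $1$, $\frac{\alpha}{1+\alpha}$, $\frac{-1}{1+\alpha}$, $\frac1{1+\alpha}$, $\frac1{1+\alpha}$, in agreement with Su's formula.
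\end{examp}

\section{Proof of Theorem \ref{thm:cons}}\label{sec:cons}

\subsection{Non-vanishing, positivity and log-concavity}
A nonzero homogeneous polynomial stays nonzero at $\hbar=\pm1$. So part (1) and the first statement of part (2) follow from Theorem \ref{thm:main} and \eqref{equ:effective}.

For the second statement of part (2), let $Z=Z_{u,v}^w(\fr)$ be non-empty. By \eqref{equ:nu}, it lies in the subspace $\Lambda_0\times u\fz\times v\fz$, where the last two coordinates are $\tau_1,\tau_2$. At a point of $Z\cap\Lambda_0$, the elements $\xi_1,\xi_2$ are nilpotent and lie in some $\fr_x$. Hence they lie in the nilradical of $\fp_x$, and so $Z\cap\Lambda_0\subset\calN$. As $\dim Z=N+2z$, Proposition \ref{prop:nilp} shows that $Z$ meets $\Lambda_0$ properly inside this subspace. The intersection cycle $Z_0$ is effective, conic and Lagrangian in $\Lambda_0=T^*U$, and
\[
[Z]=\hbar^{2(r-z)}\,[Z_0\subset\Lambda_0].
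\]

Identify $U$ with $\fn$, and let the torus $(\bbC^*)^N$ scale the root coordinates. Its action on $T^*U$ preserves $\vartheta$ and commutes with $\bbT$. Take the limit of $Z_0$ under each factor of this torus in turn. The limits are effective and conic, and have the same multidegree as $Z_0$.

They are also Lagrangian. Indeed, on the normalization of the total space of such a family, with parameter $t$, we have $\vartheta\wedge dt=0$. Near a general point of a component of the special fiber we can write $t=s^k$ for a local analytic coordinate $s$. Then $\vartheta\wedge ds=0$, so $\vartheta$ vanishes on $\{s=0\}$.

Each component of the final limit is thus the conormal variety of a $(\bbC^*)^N$-stable subvariety of $\fn$, that is, of a coordinate subspace. Therefore
\begin{equation}\label{equ:lagr}
[Z_{u,v}^w(\fr)]=\hbar^{2(r-z)}\sum_{I\subset R^+}n_I\prod_{\alpha\in I}\alpha\prod_{\alpha\in R^+\setminus I}(\hbar-\alpha),\qquad n_I\in\bbZ_{\ge0}.
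\end{equation}
Together with Theorem \ref{thm:main}, this proves part (2).

For part (3), the weights $\alpha$, $\hbar-\alpha=\alpha_0+(\theta-\alpha)$ and $\hbar=\alpha_0+\theta$ are nonzero combinations of $\alpha_0,\dots,\alpha_r$ with nonnegative integer coefficients. So $\bbC[\Lambda]$ is a polynomial ring whose variables have degrees in $\bbZ_{\ge0}^{r+1}\setminus\{0\}$. By a theorem of Cid-Ruiz, Li and Matherne \cite[Theorem 3.5]{CLM24}, the multidegree of a homogeneous prime ideal in such a ring is a covolume polynomial in the sense of Aluffi \cite{Al24}. Covolume polynomials have nonnegative, discretely log-concave coefficients and M-convex support \cite{Al24,CLM24}, which are the properties claimed. The theorem applies because $Z_{u,v}^w(\fq)$ is irreducible whenever it is non-empty.

\subsection{Monotonicity}
In this subsection $\fq=\fp$. Let $B'$ be $B$ or $B^-$, and let $\beta$ be a root of $B'$. We regard $\beta(\bar\xi)$ as a function of weight $\hbar$ on $X\times\fb'$. For a cell $\Omega$, it is a nonzero linear form on each fiber of $\calL_\Omega^\circ$. Let $D_\Omega$ be the closure of its zero locus in $\calL_\Omega^\circ$. The varieties $D_\Omega$ all have dimension $N+r-1$, and they are the irreducible components of the zero locus of $\beta(\bar\xi)$ in $\tilde\fp\cap(X\times\fb')$.

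\begin{lem}\label{lem:divisor}
Let $y$ and $y'=s_\beta y$ be distinct fixed points with $y'\in\overline{\Omega_y}$. Then $\hbar(\kappa_{\Omega_y}-\kappa_{\Omega_{y'}})$ is a nonnegative integer combination of the classes of $D_{\Omega_y}$ and $D_{\Omega_{y'}}$ in $\tilde\fp$.
\end{lem}
\begin{proof}
Abbreviate $\Omega=\Omega_y$ and $\Omega'=\Omega_{y'}$. The divisors of $\beta(\bar\xi)$ on $\calL_\Omega$ and on $\calL_{\Omega'}$ have classes $\hbar\kappa_\Omega$ and $\hbar\kappa_{\Omega'}$. Each is a positive combination of some of the $D_{\Omega_{y''}}$.

Suppose that $D_{\Omega_{y''}}\subset\calL_{\Omega}$. By \eqref{equ:nu} and continuity, $(y'')^{-1}t\in W_P\,y^{-1}t$ for all $t\in\ker\beta$. A general $t\in\ker\beta$ has stabilizer $\{\id,s_\beta\}$ in $W$, so $y''\in\{y,y'\}$. The same argument applies to $\calL_{\Omega'}$. Since $y\notin\overline{\Omega'}$, the divisor on $\calL_{\Omega'}$ is $D_{\Omega'}$, with multiplicity one.

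It remains to show that $D_{\Omega'}\subset\calL_\Omega$. The map $\calL_\Omega\to\fb'$ is proper and its image contains $B'\ft$, so it is surjective. Hence some component of the divisor on $\calL_\Omega$ is generically finite over a hyperplane of $\fb'$. It suffices to see that $D_\Omega$ is not such a component.

Let $U_\beta$ be the root subgroup. As $y\notin\overline{\Omega'}$, the $T$-stable curve joining $y$ and $y'$ is the closure of $U_\beta y$. So $\beta$ is not a root of $\fb'\cap\fp_y$. A general point of $D_\Omega$ is therefore $B'$-conjugate to a point $(y,t)$ with $t\in\ker\beta$. The fiber through this point contains the curve $U_\beta y\times\{t\}$, as required.
\end{proof}

\begin{lem}\label{lem:D}
Let $\Gamma_i=D_\Omega$ for one index $i$ and a $B_i$-orbit $\Omega$, and let $\Gamma_j=\calL_{\Omega_j}$ for $j\ne i$. Then $\langle\kappa_1,\kappa_2,\kappa_3\rangle\in\hbar\,\calC$.
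\end{lem}
\begin{proof}
The expected dimension is $m-1$. Let $\calI'\subset\calI$ be the open subscheme where $\xi_j$ is regular for both $j\ne i$. By Proposition \ref{prop:regular}(1), the intersection is proper along $\calI'$. So $[\calI]^\vir$ restricts to an effective cycle on $\calI'$, see \cite[Proposition 7.1]{Fu98}.

At a point of $\calI\setminus\calI'$ two of the three elements are not regular, since $\xi_i$ never is. Corollary \ref{cor:dim}, with $S=(\fc\setminus\fc^\circ)^2$, gives $\dim\pi(\calI\setminus\calI')\le m-2$. As in Section \ref{sec:proof}, it follows that $\pi_*[\calI]^\vir$ is an effective $\bbT$-stable cycle.

This cycle is supported on $\{\beta(\tau_i)=0\}$. For $i=1,2$ that is a hyperplane of $\Lambda$ with class $\hbar$. The same is true for $i=3$ if we use $\tau_3$ in place of $\tau_2$ as a coordinate. Now apply \eqref{equ:effective} to this hyperplane.
\end{proof}

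The Bruhat order is generated by the pairs $y,y'$ in Lemma \ref{lem:divisor}. So it suffices to prove part (4) when only one of $u,v,w$ changes, by such a step. By \eqref{equ:key} and the two lemmas, $\hbar$ times the difference of the multidegrees then lies in $\hbar\,\calC$. This proves part (4).

\subsection{The non-equivariant limit}
Setting the roots to $0$ and $\hbar$ to $1$ maps $\calC$ to $\bbZ_{\ge0}$. This gives the first statement of part (5).

If $[Y(u)]\cup[Y(v)]\cup[X(w)]=0$, then general translates of the three Schubert varieties have no common point, by Kleiman's transversality theorem. The product of the three CSM classes in \eqref{equ:integrals} then vanishes in $H^*(X)$.

If the product is not zero, then some $[Y(w')]$ with $w'\le w$ has a positive coefficient in $[Y(u)]\cup[Y(v)]$. Comparing terms of lowest degree, this coefficient is the non-equivariant limit of $d_{u,v}^{w'}$. By part (4), the limit of $d_{u,v}^w$ is at least as large. This completes the proof of Theorem \ref{thm:cons}.\qed

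\medskip
It is asked in \cite{SSW23} whether the signed Euler characteristics considered there count anything. For Schubert cells we get the following answer, in the spirit of Huh's theorem on maximum likelihood degrees \cite{Hu13}.

\begin{cor}\label{cor:count}
For general $(g,\lambda,\mu)\in U\times u\fz\times v\fz$, the number of points of $Z_{u,v}^w(\fr)$ with first coordinate $g$ and $(\tau_1,\tau_2)=(\lambda,\mu)$ is
\[
(-1)^{\ell(u)+\ell(v)-\ell(w)}\,\chi\big(gY(u)^\circ\cap Y(v)^\circ\cap X(w)^\circ\big).
\]
\end{cor}
\begin{proof}
The Euler characteristic is the non-equivariant limit of $c_{u,v}^w$, see \cite{Su21,SSW23}. So the displayed number is the coefficient $n_\emptyset$ in \eqref{equ:lagr}.

For general $g$, the fiber $Z_g$ of $Z_{u,v}^w(\fr)\to U$ is empty or is a reduced cone of pure dimension $2z$. Restricting \eqref{equ:lagr} to $\bbC^*$ shows that its degree is $n_\emptyset$. Since $\calN$ is conic of dimension at most $N$, its fiber over a general $g$ is $\{0\}$. As $Z_{u,v}^w(\fr)\cap\Lambda_0\subset\calN$, the linear map $(\tau_1,\tau_2):Z_g\to u\fz\times v\fz$ vanishes only at the origin. It is therefore finite of degree $n_\emptyset$, and its general fiber has $n_\emptyset$ points.
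\end{proof}

\end{document}
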